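# When do particle filter weights collapse? Sharp criteria without moment conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bengtsson, Bickel and Li proved that the largest of $n$ importance weights in a $d$-dimensional i.i.d. model tends to one if the log-likelihood has exponential moments and $\log n\le d^{\gamma}$ with $\gamma<1/3$. We prove a finite-sample inequality that removes the moment assumption and gives collapse whenever $\log n=o(d)$. This condition is also necessary when the mutual information per coordinate is finite. The inequality applies at every step of a running filter. For log-concave models with arbitrary dependence we give a necessary and sufficient condition for collapse. In linear Gaussian models with arbitrary spectrum it is a determinant condition. Finally, we prove the rate that Bengtsson, Bickel and Li derived heuristically for multivariate Cauchy noise.

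## 1. Background

Given $n\ge2$ random real log-weights $S_1,\dots,S_n$, put
$$w_i=\frac{e^{S_i}}{\sum_k e^{S_k}},\qquad w_{\max}=\max_i w_i,\qquad Q=1-\sum_i w_i^2 .$$
*Collapse* means $w_{\max}\to1$ in probability. We will use
$$1-w_{\max}\le Q\le 2(1-w_{\max}),\qquad \sum_i w_iS_i\ge\max_i S_i-\log n. \tag{1}$$
The last inequality holds because the entropy of $(w_i)$ is at most $\log n$. For $0<\alpha<1$, the Poisson–Dirichlet law $\mathrm{PD}(\alpha)$ is the law of the ranked, normalized points of a Poisson process on $(0,\infty)$ with intensity $x^{-1-\alpha}dx$.

The best previous results known to us are the following.

* **Bengtsson, Bickel and Li [1]** prove collapse when $\log n=o(d^\gamma)$ for some $\gamma<1/3$. They treat i.i.d. kernels with exponential moments, and Gaussian models with eigenvalues bounded above and below. They state without proof the ranges $o(\sqrt d)$ in general and $o(d)$ in the Gaussian case. Their multivariate Cauchy argument is heuristic.
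* **Bickel, Li and Bengtsson [2]** reach $\log n\,\log d=o(d)$ under Bernstein-type moment conditions and a bounded-density condition. In that range they also find the asymptotics of $E(1/w_{\max}-1)$. For Gaussian models with eigenvalues bounded above, their condition amounts to $\log n\,\log d=o(\operatorname{tr}A)$, with $A$ as in Corollary 5. For exactly log-normal weights, $\log n=o(d)$ suffices [3].
* **Chatterjee and Diaconis [4]** show that, under a concentration condition, importance sampling becomes accurate when $\log n$ passes the Kullback–Leibler divergence of the target from the proposal; see also [5]. Inaccuracy does not imply collapse, and the two thresholds differ.
* **Random energy models.** When $\log n\sim cd$, stable limits for $\sum_ie^{S_i}$ are known if all summands are identically distributed and have exponential moments [6, 7, 8]. Concetti and Franchini [9] obtain Poisson–Dirichlet limits for linear Ising energies in a random field. Given the data, the summands in a filter are neither identically distributed nor, in general, of that form.

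## 2. Results

### A finite-sample inequality

**Theorem 1.** Let $\xi_{ij}$ ($i\le n$, $j\le d$) be arbitrary independent real random variables, with independent copies $\xi'_{ij}$. Let $S_i=\sum_j\xi_{ij}$. Put
$$V=\min_{i\le n}\ 2\sum_{j=1}^d E\tanh^2\frac{\xi_{ij}-\xi'_{ij}}2,\qquad r=\sqrt{\frac{2\log n}{V}},$$
and assume $V>0$. Then
$$E(1-w_{\max})\le EQ\le 3r .$$
If $r\le1$, then also $EQ\le r+5r^2\sqrt{\log_2(2/r)}$. The coefficient $1$ of the leading term is best possible.

The particles need not have the same law. So the theorem applies, conditionally on the past, at every step of a filter whose transition kernel and likelihood factorize over coordinates. Here is an example.

**Corollary 2.** Consider a bootstrap filter on $\mathbb R^d$ with dynamics $x\mapsto F_t(x)+N(0,\Sigma_t)$ and observation law $N(x,\sigma_1^2I)$. Suppose $\Sigma_t\succeq\sigma_0^2I$ with $\sigma_0>0$. For arbitrary measurable $F_t$, any observation sequence, any resampling rule and every time $t$, the updated weights satisfy
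$$E(1-w_{\max})\le 3\sqrt{\frac{\log n}{c_0d}},\qquad c_0=E\tanh^2\frac{\sigma_0^2ZZ'}{2\sigma_1^2}>0,$$
where $Z,Z'$ are independent standard normals.

### The exact threshold for i.i.d. kernels

Let $X\sim\pi$, and let $Y$ have conditional density $p(y|x)$ and marginal density $p(y)$. Assume that $X$ and $Y$ are not independent, and that $p(y|x)>0$ almost everywhere for the product of their marginal laws. Write $\ell_y(x)=\log\bigl(p(y|x)/p(y)\bigr)$.

The data $Y_1,Y_2,\dots$ are i.i.d. copies of $Y$. The particle coordinates $X_{ij}$ are i.i.d. with law $\pi$, independent of the data, and
$$S_i=\sum_{j=1}^d\ell_{Y_j}(X_{ij}).$$
This contains the model of [1, §3.2].

Let $\Delta=\ell_{Y_1}(X_{11})-\ell_{Y_1}(X_{21})$ and $v=2E\tanh^2(\Delta/2)$. Since $X$ and $Y$ are dependent, $v>0$. Call the model *non-lattice* if there is no $h>0$ with $\Delta\in h\mathbb Z$ almost surely. For $0\le\beta\le1$ define
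$$\pi_{y,\beta}\propto e^{\beta\ell_y}\pi,\qquad \bar D(\beta)=E\,\mathrm{KL}(\pi_{Y,\beta}\|\pi).$$
Then $\mathcal I=\bar D(1)$ is the mutual information of $X$ and $Y$.

**Theorem 3.**

(a) For all $n\ge2$ and $d\ge1$,
$$E(1-w_{\max})\le 8\sqrt{\frac{\log n}{vd}}.$$

(b) Suppose $\mathcal I<\infty$ and $d\to\infty$. Then the weights collapse **if and only if** $\log n/d\to0$.

(c) Suppose $\mathcal I<\infty$, $d\to\infty$ and $\log n/d\to c\in(0,\infty]$. The following hold conditionally on almost every data sequence.

* If $c\ge\mathcal I$, then $w_{\max}\to0$ in probability.
* If $c<\mathcal I$, then $1/(1-w_{\max})$ is tight.
* If $c<\mathcal I$ and the model is non-lattice, the ranked weights converge in law to $\mathrm{PD}(\alpha)$, where $\alpha\in(0,1)$ is the unique solution of $\bar D(\alpha)=c$.

### Models without product structure

Let $\pi$ be a log-concave probability measure on $\mathbb R^d$. Let $S:\mathbb R^d\to\mathbb R$ be a concave log-likelihood with $\int e^Sd\pi<\infty$. Take $S_i=S(X_i)$, with $X_i$ i.i.d. from $\pi$. Put
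$$\pi_\beta\propto e^{\beta S}\pi,\qquad D(\beta)=\mathrm{KL}(\pi_\beta\|\pi).$$

**Theorem 4.**

(a) For every $n\ge2$ and $\beta\in(0,1]$,
$$10^{-4}\,\beta\,\min\{1,ne^{-D(\beta)}\}^2\ \le\ E(1-w_{\max})\ \le\ 2\beta+e^2\,ne^{-D(\beta)} .$$

(b) Along any sequence of such models and sample sizes, the weights collapse **if and only if** $D(\beta)-\log n\to\infty$ for every $\beta\in(0,1]$.

(c) Let $\alpha\in(0,1)$. Suppose $D(\beta)-\log n$ tends to $-\infty$ for $\beta\in(0,\alpha)$ and to $+\infty$ for $\beta\in(\alpha,1]$. Then the ranked weights converge in law to $\mathrm{PD}(\alpha)$.

**Corollary 5.** Consider any sequence of models $Y=HX+\varepsilon$, with $X\sim N(\mu_X,\Sigma_X)$ and independent $\varepsilon\sim N(0,\Sigma_\varepsilon)$. Draw the data from the model and the particles from the prior. Assume
$$A=\Sigma_\varepsilon^{-1/2}H\Sigma_XH^T\Sigma_\varepsilon^{-1/2}\ne0,$$
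and define $\theta_*>0$ by
$$\det(I+\theta_*A)=n^2 .$$
Then the weights collapse **if and only if** $\theta_*\to0$.

There is no condition on the spectrum. If $\|A\|$ is bounded, the criterion is $\log n=o(\operatorname{tr}A)$. This removes the factor $\log d$ in [2] and adds the converse.

For unbounded spectra the trace no longer decides. If $A=sI_d$, then $\theta_*=(n^{2/d}-1)/s$. So for $d=1$ collapse occurs exactly when $n^2=o(s)$. On the other hand, if $s\to\infty$, collapse persists for some ensembles with $\log n/d\to\infty$.

### Multivariate Cauchy noise

Let $\mu_n$ be the expected maximum of $n$ independent standard normals. Recall that $\mu_n\asymp\sqrt{\log n}$ for $n\ge2$, and $\mu_n\sim\sqrt{2\log n}$.

**Theorem 6.** Let the prior be $N(0,I_d)$, and let $Y=X+\varepsilon$ with $\varepsilon$ standard multivariate Cauchy, as in [1, §3.3]. If $d\to\infty$ and $\log n=o(d)$, then, with $\rho=\mu_n/\sqrt d$,
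$$EQ\sim\sqrt{2/\pi}\;\rho\log(1/\rho).$$
In particular the weights collapse.

### Origin of the methods

No normal approximation is used. Theorem 1 replaces the Gaussian integration by parts of spin glass theory with Stein's exchangeable pairs. It is close in spirit to the anti-concentration bounds for polytopes in [10, 11, 12]. Theorem 3(c) combines Cramér's tilting with a ratio limit theorem, which we prove by a swapping argument. Theorem 4 uses Rényi's exponential representation of order statistics under a monotone hazard rate, as in [13].

## 3. Proof of Theorem 1 and its direct consequences

Put
$$\tau_{ij}=\tanh\frac{\xi_{ij}-\xi'_{ij}}2,\qquad g_{ij}=E[\tau_{ij}\mid\xi_{ij}],\qquad u_i=w_i(1-w_i),\qquad q=EQ=E\sum_iu_i .$$

**Step 1: one coordinate.** Fix $i,j$ and drop the indices. Let $w'$ be the weight of particle $i$ after $\xi$ is replaced by $\xi'$. The odds ratio is
$$\frac{w(1-w')}{w'(1-w)}=e^{\xi-\xi'} .$$
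Therefore
$$w-w'=\tau\,[w(1-w')+w'(1-w)]=\tau\,[w(1-w)+w'(1-w')+(w-w')^2].$$
Multiply by $\tau$, discard the last square, and take expectations. Exchanging $\xi$ and $\xi'$ exchanges $w$ and $w'$ and changes the sign of $\tau$. Hence
$$E[u_i\tau_{ij}^2]\le E[w_i\tau_{ij}]=E[w_ig_{ij}]. \tag{2}$$

The same antisymmetry gives $Eg=0$ and
$$E[\tau\,(g(\xi)-g(\xi'))]=2Eg^2=E(g(\xi)-g(\xi'))^2.$$
By Cauchy–Schwarz, $Eg_{ij}^2\le\frac12E\tau_{ij}^2$.

**Step 2: summation.** Let $V_i=2\sum_jE\tau_{ij}^2\ge V$, and put
$$A_i=\frac V{V_i}\sum_jg_{ij},\qquad B_i=\frac V{V_i}\sum_j\tau_{ij}^2 .$$
Then $EB_i=V/2$. Summing (2) gives $E\sum_iu_iB_i\le E\max_iA_i$, that is,
$$\frac{qV}2\le E\max_iA_i+M,\qquad M:=E\sum_iu_i\Bigl(\frac V2-B_i\Bigr). \tag{3}$$

Each $A_i$ is a sum of independent centered variables bounded by $1$, with total variance at most $V/4$. The maximal form of Bernstein's inequality [14, Chapter 2] gives
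$$E\max_iA_i\le\sqrt{\tfrac12V\log n}+\tfrac13\log n .$$

To bound $M$, use $e^{-x}\le1-x+x^2/2$ for $x\ge0$, together with $\tau^4\le\tau^2$. This gives $Ee^{\lambda(V/2-B_i)}\le e^{\lambda^2V/4}$ for $\lambda>0$. Apply Jensen's inequality to the probability measure $q^{-1}E\sum_iu_i(\cdot)$, and use $u_i\le1/4$:
$$e^{\lambda M/q}\le\frac n{4q}\,e^{\lambda^2V/4}.$$
Optimizing over $\lambda$ gives $M\le q\sqrt{V\log(n/4q)}$. Thus (3) becomes
$$q\le r+\frac{r^2}3+\sqrt2\,r\,q\sqrt{\frac{\log(n/4q)}{\log n}} . \tag{4}$$

**Step 3: conclusion.** We claim $q^2\log(n/4q)\le\log n$. This is clear for $1/4\le q\le 1$. For $q<1/4$ the left side is at most $(1+\log n)/16\le\log n$. So (4) gives $q\le(4/3+\sqrt2)r\le3r$ when $r\le1$. For $r>1$ the bound $q\le3r$ is trivial.

For the second bound we may assume $q>r$. Then $\log(n/4q)\le\log n\cdot\log_2(2/r)$. Insert this and $q\le3r$ into the right side of (4), and note that $1/3+3\sqrt2<5$.

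**Sharpness.** Take $\xi_{ij}\sim N(0,\sigma^2/d)$. The law of the weights does not depend on $d$, and $V\to\sigma^2$ as $d\to\infty$. Gaussian integration by parts and (1) give
$$\sigma^2q=E\sum_iw_iS_i\ge\mu_n-\log n.$$
Let $n\to\infty$ with $\log n=o(\sigma^2)$, and take $d$ large enough that $V\sim\sigma^2$. Then $r\to0$ and $q\ge(1-o(1))r$. ∎

**Proof of Corollary 2.** Write each particle's new noise as $N(0,\sigma_0^2I)$ plus an independent remainder. Condition on the remainders, the ancestors and the old weights. Theorem 1 applies, because the old log-weights are constants that can be added to $\xi_{i1}$.

For some constant $z=z_{ij}$ and independent $\eta,\eta'\sim N(0,\sigma_0^2)$,
$$\xi_{ij}-\xi'_{ij}=\frac{(\eta-\eta')(2z-\eta-\eta')}{2\sigma_1^2}.$$
The two factors are independent, and $|2z-\eta-\eta'|$ is stochastically smallest at $z=0$. Hence $V\ge2c_0d$. ∎

**Proof of Theorem 3(a).** Apply Theorem 1 conditionally on the data. As a function of the data, $V$ is a sum of $d$ i.i.d. variables in $[0,2]$ with mean $v$. Chebyshev's inequality gives $P(V<vd/2)\le8/(vd)$. With $x=\sqrt{\log n/(vd)}$ we obtain
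$$E(1-w_{\max})\le6x+8x^2/\log n.$$
This is at most $8x$ if $x\le1/8$. Otherwise the claim is trivial. ∎

## 4. Proof of Theorem 3(b) and (c)

We first record a standard fact about triangular arrays.

**Lemma 7.** Let $W_1,\dots,W_n$ be i.i.d. positive variables whose law may vary as $n\to\infty$. Suppose that
$$\varphi_n(s):=nE(1-e^{-sW_1})\to s^\alpha\quad\text{for all }s>0.$$
If $0<\alpha<1$, the ranked ratios $W_i/\sum_kW_k$ converge in law to $\mathrm{PD}(\alpha)$. If $\alpha=1$, their maximum tends to $0$ in probability.

*Proof.* Suppose $\alpha=1$. Laplace transforms show that $\sum_iW_i\to1$ in probability. Also
$$nE(1-e^{-W_1})^2=2\varphi_n(1)-\varphi_n(2)\to0,$$
so $\max_iW_i\to0$ in probability.

Suppose $\alpha<1$, and let $\nu_n$ be $n$ times the law of $W_1$. By concavity,
$$\int xe^{-sx}\nu_n(dx)=\varphi_n'(s)\to\alpha s^{\alpha-1}.$$
The continuity theorem for Laplace transforms gives $x\,\nu_n(dx)\to\alpha x^{-\alpha}dx/\Gamma(1-\alpha)$ weakly on every interval $[0,b]$. Moreover $\nu_n(b,\infty)\le2\varphi_n(1/b)\to2b^{-\alpha}$.

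So the points $W_i$ converge on $(0,\infty]$ to a Poisson process with intensity proportional to $x^{-1-\alpha}$. The expected sum of the points below $\epsilon$ has a limit of order $\epsilon^{1-\alpha}$. The ranked points and their sum therefore converge jointly. ∎

**Preliminaries.** Assume $\mathcal I<\infty$. For $0<\beta\le1$ define
$$\lambda_y(\beta)=\log\int e^{\beta\ell_y}d\pi,\qquad m_y(\beta)=\int\ell_y\,d\pi_{y,\beta},\qquad D_y(\beta)=\beta m_y(\beta)-\lambda_y(\beta).$$
Thus $D_y(\beta)=\mathrm{KL}(\pi_{y,\beta}\|\pi)$.

For almost every $y$, the function $\ell_y$ is finite $\pi$-almost surely and $D_y(1)<\infty$. Dominated convergence shows that $D_y$ is continuous on $[0,1]$, with $D_y(0)=0$. On $(0,1)$ its derivative is $\beta\operatorname{Var}_{\pi_{y,\beta}}\ell_y$. So $\bar D=ED_Y$ is continuous and increases strictly from $0$ to $\mathcal I$.

The function $\lambda_y$ is convex and vanishes at $0$ and $1$, so $-D_y(1)\le\lambda_y(\beta)\le0$. Since $x\log x\ge-1/e$, we also have
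$$\int|\beta\ell_y-\lambda_y(\beta)|\,d\pi_{y,\beta}\le D_y(1)+2/e .$$
Hence $E\int|\ell_Y|\,d\pi_{Y,\beta}<\infty$. The functions $\lambda(\beta)=E\lambda_Y(\beta)$ and $m(\beta)=Em_Y(\beta)$ are finite and continuous on $(0,1]$, and $\bar D(\beta)=\beta m(\beta)-\lambda(\beta)$.

Define $\alpha\in(0,1]$ by $\bar D(\alpha)=\min(c,\mathcal I)$. Condition on the data, and write $S=\sum_{j\le d}\xi_j$ for one particle's log-weight. Let $P_\beta$ be the law under which its coordinates are independent with laws $\pi_{Y_j,\beta}$. Then
$$\frac{dP_\beta}{dP}=e^{\beta S-\Lambda_d(\beta)},\qquad\Lambda_d(\beta)=\sum_{j\le d}\lambda_{Y_j}(\beta).$$
Let $\xi_j'$ be independent copies of the $\xi_j$ under $P_\beta$.

By the strong law and Fubini's theorem, almost every data sequence has the following two properties. Fix such a sequence.

1. For $\beta=\alpha$ and for all rational $\beta\in(0,1)$, we have $\Lambda_d(\beta)/d\to\lambda(\beta)$, and $S/d\to m(\beta)$ in $P_\beta$-probability.
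2. For all $t$ in a countable dense subset $\mathcal T$ of the support of $\Delta$, and all rational $\delta>0$,
$$\frac1d\sum_{j\le d}P_\alpha(|\xi_j-\xi_j'-t|<\delta)\to p(t,\delta)>0 .$$

The limit in property 2 is positive because $\pi_{y,\alpha}$ and $\pi$ are equivalent.

Let $f(u)=1-\exp(-e^u)$, and choose $a=a_d$ so that $nEf(S-a)=1$. Put $W_i=e^{S_i-a}$, and
$$k(u)=e^{-\alpha u}f(u),\qquad K(h)=E_\alpha k(S-a+h).$$
We have $0<k\le1$. Since $0<f'/f<1$, the function $\log k$ is $1$-Lipschitz, and hence so is $\log K$. Changing measure gives
$$K(0)=\frac{e^{\alpha a-\Lambda_d(\alpha)}}n,\qquad\varphi_n(e^h)=e^{\alpha h}\,\frac{K(h)}{K(0)}. \tag{5}$$

**Step 1: $K(0)\ge e^{-o(d)}$.** Take a rational $\gamma\in(0,\alpha)$ and $\epsilon>0$ with $\bar D(\gamma)+\epsilon<c$. Changing measure on the event $|S/d-m(\gamma)|\le\epsilon$ gives
$$nP\bigl(S\ge d(m(\gamma)-\epsilon)\bigr)\ge n\,e^{-d(\bar D(\gamma)+\epsilon+o(1))}\to\infty .$$
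But $nP(S\ge a)\le1/f(0)$. So $a>d(m(\gamma)-\epsilon)$ for large $d$. Letting $\epsilon\downarrow0$ and $\gamma\uparrow\alpha$, we get $\liminf a/d\ge m(\alpha)$.

If $\alpha<1$, then (5) gives $\log K(0)\ge d(\bar D(\alpha)-c-o(1))=-o(d)$.

If $\alpha=1$, then $k$ is decreasing and $P_1(S-a\le\epsilon d)\to1$ for every $\epsilon>0$. Thus
$$K(0)\ge(1-o(1))\,k(\epsilon d)=(1-o(1))\,e^{-\epsilon d}.$$

**Step 2: a ratio limit theorem.** Fix $t\in\mathcal T$, a rational $\delta>0$, and $h\in\mathbb R$. Let
$$N^-=\sum_j\mathbf 1\{|\xi_j-\xi_j'-t|<\delta\},\qquad N^+=\sum_j\mathbf 1\{|\xi_j'-\xi_j-t|<\delta\}.$$
In the $j$th term of $E_\alpha[k(S-a+h)N^-]$, exchange $\xi_j$ and $\xi_j'$. The indicator becomes the $j$th indicator of $N^+$. On that event the exchange shifts $S$ by an amount within $\delta$ of $t$. Therefore
$$e^{-\delta}\le\frac{E_\alpha[k(S-a+h)\,N^-]}{E_\alpha[k(S-a+h+t)\,N^+]}\le e^{\delta}. \tag{6}$$

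Write $p=p(t,\delta)$. By Hoeffding's inequality and property 2, $P_\alpha(|N^\pm/d-p|>\epsilon)$ is exponentially small in $d$ for each $\epsilon>0$. Since $k\le1$ and $K(x)\ge e^{-|x|-o(d)}$, this exceptional event is negligible. So for every fixed $x$,
$$E_\alpha[k(S-a+x)N^\pm]=(1+o(1))\,pd\,K(x).$$
Insert this in (6) and let $\delta\downarrow0$. We obtain $K(h+t)/K(h)\to1$.

Let $\mathcal G$ be the set of real $t$ for which this limit holds for every $h$. It is an additive group. It is closed because $\log K$ is $1$-Lipschitz for every $d$. It contains the support of $\Delta$, so $\mathcal G\ne\{0\}$, and $\mathcal G=\mathbb R$ in the non-lattice case. By (5),
$$\varphi_n(s)\to s^\alpha\qquad\text{whenever }\log s\in\mathcal G. \tag{7}$$

**Step 3: conclusion.** If $\alpha=1$, the concave functions $\varphi_n$ converge to the identity along a two-sided geometric progression. By concavity they do so everywhere. Lemma 7 gives $w_{\max}\to0$.

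If $\alpha<1$ and the model is non-lattice, Lemma 7 gives the limit $\mathrm{PD}(\alpha)$.

For any model with $\alpha<1$, split the particles into groups of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $T_1,T_2$ be the sums of the $W_i$ over the two groups. By (7), $Ee^{-sT_l}\to e^{-s^\alpha/2}$ for arbitrarily small and arbitrarily large $s$. So $T_l$ and $1/T_l$ are both tight. Since
$$1-w_{\max}\ge\frac{\min(T_1,T_2)}{T_1+T_2},$$
the variable $1/(1-w_{\max})$ is tight. This proves (c).

In (b), sufficiency follows from (a). If $\log n/d\not\to0$, pass to a subsequence with limit $c\in(0,\infty]$. Part (c) and Fatou's lemma give $\liminf E(1-w_{\max})>0$ along it. ∎

## 5. Proof of Theorem 4 and Corollary 5

**Reduction to one dimension.** Since $S$ is concave and $\pi$ is log-concave, the function $h(s)=-\log\pi(S\ge s)$ is convex. It is also nondecreasing and left-continuous. Its inverse
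$$\psi(u)=\sup\{s:h(s)\le u\},\qquad u>0,$$
is finite, nondecreasing and concave. If $U$ is standard exponential, then $P(\psi(U)\ge s)=e^{-h(s)}$. So we may take $S_i=\psi(U_i)$, with $U_i$ i.i.d. standard exponential.

For $b>0$ put
$$u_b=\sup\{u>0:\psi'(u)\ge1/b\},$$
where $\psi'$ is the right derivative and $\sup\emptyset=0$.

**Lemma 8.** If $0<a<\beta<b$ and $\beta\le1$, then
$$u_a-\log2-\frac{2a}{\beta-a}\ \le\ D(\beta)\ \le\ u_b+\frac b{b-\beta}.$$

*Proof.* Let $g$ be the probability density on $(0,\infty)$ proportional to $e^{\beta\psi(u)-u}$. The density $d\pi_\beta/d\pi$ is a function of $S$, so
$$D(\beta)=\mathrm{KL}(g\,\|\,\mathrm{Exp}(1))=E_g[\log g(U)+U].$$

For $x\ge u$ we have $g(x)\ge g(u)e^{-(x-u)}$. Integrating over $x$ gives $g\le1$, and hence $D(\beta)\le E_gU$. Beyond $u_b$ we have $(\log g)'\le-(b-\beta)/b$. So under $g$, the variable $(U-u_b)_+$ is stochastically dominated by an exponential with mean $b/(b-\beta)$. This proves the upper bound.

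Below $u_a$ we have $(\log g)'\ge(\beta-a)/a$. This forces $u_a<\infty$, and gives in the same way $E_g(u_a-U)_+\le a/(\beta-a)$. For $F(u)=-2(u_a-u)_+$,
$$\int_0^\infty e^{F(u)-u}\,du\le2e^{-u_a}.$$
The entropy inequality $D(\beta)\ge E_gF-\log\int_0^\infty e^{F(u)-u}du$ gives the lower bound. ∎

Let $U_{(1)}>U_{(2)}>\cdots$ be the ordered sample.

**Upper bound in (a).** We may assume $b:=2\beta<1$. On the event $U_{(1)}\le u_b$,
$$1-w_{\max}\le\frac T{1+T},\qquad T=\sum_{k=2}^ne^{-(U_{(1)}-U_{(k)})/b}.$$
The variable $e^{-(U_{(1)}-U_{(k)})}$ is the ratio of the smallest to the $k$th smallest of $n$ uniform variables. It has density $(k-1)(1-x)^{k-2}$ on $(0,1)$. These densities sum to at most $x^{-2}$. Hence
$$ET\le\int_0^1x^{1/b-2}dx=\frac b{1-b}.$$
By Jensen's inequality, $E[T/(1+T)]\le b$. Finally, Lemma 8 gives
$$P(U_{(1)}>u_b)\le ne^{-u_b}\le e^2ne^{-D(\beta)}.$$

**Lower bound in (a).** Put $a=\beta/2$. On the event $U_{(2)}>u_a$,
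$$1-w_{\max}\ge\tfrac12e^{-(\psi(U_{(1)})-\psi(U_{(2)}))}\ge\tfrac12e^{-(U_{(1)}-U_{(2)})/a}.$$
The spacing $U_{(1)}-U_{(2)}$ is standard exponential and independent of $U_{(2)}$. Thus
$$E(1-w_{\max})\ge\frac a{2(1+a)}P(U_{(2)}>u_a)\ge\frac\beta6\,P\bigl(\mathrm{Bin}(n,e^{-u_a})\ge2\bigr).$$
By Lemma 8, $ne^{-u_a}\ge x:=\min\{1,ne^{-D(\beta)}\}/15$. So the last probability is at least
$$P(\mathrm{Bin}(n,x/n)=2)\ge x^2(1-x)/4\ge x^2/5.$$
Since $6\cdot5\cdot15^2<10^4$, part (a) follows.

**Part (b)** follows directly from the two bounds in (a).

**Part (c).** The hypothesis forces $n\to\infty$. By Lemma 8, $u_a-\log n\to-\infty$ for $a<\alpha$, and $u_b-\log n\to+\infty$ for $b>\alpha$. Hence, for each real $x$,
$$\psi_n(x):=\psi(\log n+x)-\psi(\log n)\to x/\alpha .$$
Moreover, for a fixed $b\in(\alpha,1)$, eventually $\psi_n(x)\le x/b$ for all $x\in(-\log n,0]$.

Put $W_i=e^{S_i-\psi(\log n)}$. Dominated convergence gives
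$$nE(1-e^{-sW_1})=\int_{-\log n}^\infty\bigl(1-\exp(-se^{\psi_n(x)})\bigr)e^{-x}dx\to\Gamma(1-\alpha)\,s^\alpha .$$
Rescale the $W_i$ by a constant and apply Lemma 7. ∎

**Proof of Corollary 5.** Let $s_j$ be the nonzero eigenvalues of $A$, and put $J(\theta)=\sum_j\log(1+\theta s_j)$. After centering, whitening and rotating, the signal coordinates are independent $N(0,s_j)$. The corresponding data are $\sqrt{1+s_j}\,Z_j$, with $Z_j$ i.i.d. standard normal.

The formula for the divergence between Gaussians gives
$$2D(\beta)=\sum_j\bigl[\log(1+\beta s_j)-a_j+b_jZ_j^2\bigr],\qquad a_j=\frac{\beta s_j}{1+\beta s_j},\quad b_j=a_j\frac{\beta+\beta s_j}{1+\beta s_j}. \tag{8}$$
Here $\beta a_j\le b_j\le a_j\le1$. Put $B=\sum_jb_j$. By Chebyshev's inequality, for $t>0$,
$$P\Bigl(\Bigl|\sum_jb_jZ_j^2-B\Bigr|>\frac B2+t\Bigr)\le\frac{2B}{(B/2+t)^2}\le\frac1t .$$
We also have
$$-a_j+\tfrac32b_j\le\tfrac12a_j\le\log(1+a_j),$$
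$$-a_j+\tfrac12b_j\ge-(1-\tfrac\beta2)a_j\ge\log\bigl(1-(1-\tfrac\beta2)a_j\bigr).$$
Inserting these in (8) shows that, with probability at least $1-1/t$,
$$J(\beta^2/2)-t\le2D(\beta)\le J(2\beta)+t. \tag{9}$$

Suppose $\theta_*\not\to0$. Along a subsequence, $\theta_*\ge2\beta$ for some fixed $\beta\in(0,1]$. By (9) with $t=2$, we have $D(\beta)\le\log n+1$ with probability at least $1/2$. The lower bound in Theorem 4(a), applied given the data, rules out collapse.

Suppose $\theta_*\to0$. Put $c_j=\theta_*s_j/(1+\theta_*s_j)$. Then $\prod_j(1-c_j)=n^{-2}$, so $\sum_jc_j\ge3/4$. For each fixed $\theta>0$, eventually
$$J(\theta)-2\log n=\sum_j\log\Bigl(1+\Bigl(\frac\theta{\theta_*}-1\Bigr)c_j\Bigr)\ge\log\Bigl(1+\frac34\Bigl(\frac\theta{\theta_*}-1\Bigr)\Bigr)\to\infty .$$
By (9), $D(\beta)-\log n\to\infty$ in probability for every $\beta\in(0,1]$. Since $1-w_{\max}\le1$, Theorem 4(a) gives $\limsup E(1-w_{\max})\le2\beta$. Let $\beta\downarrow0$. ∎

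**Remark.** The order in Theorem 3(a) is attained for all $n$ and $d$ in the standard Gaussian model $A=I_d$. There (8) gives $ED(\beta)\le2\beta^2d$. Take $\beta=\min\{1,\sqrt{\log n/(4d)}\}$, so that $P(D(\beta)\le\log n)\ge1/2$. Theorems 3(a) and 4(a) then give
$$E(1-w_{\max})\asymp\min\{1,\sqrt{\log n/d}\}$$
with absolute constants.

## 6. Proof of Theorem 6

Here $S_i=-\frac{d+1}2\log(1+|Y-X_i|^2)$. The constants $c,C$ and those in $O(\cdot)$ are absolute. Fix a small $\delta>0$, and take $d$ large depending on $\delta$. Note that $c/\sqrt d\le\rho\to0$.

Condition on $Y$, and put
$$R=|Y|,\qquad\kappa=\sqrt d/R,\qquad G_i=\langle X_i,Y\rangle/R,\qquad q(Y)=E[Q\mid Y].$$
The $G_i$ are independent standard normals. Gaussian integration by parts in the direction of $Y$ gives
$$E\Bigl[\sum_iw_iG_i\Bigm|Y\Bigr]=E\Bigl[\sum_iw_i(1-w_i)b_i\Bigm|Y\Bigr],\qquad b_i=\frac{(d+1)(R-G_i)}{1+|Y-X_i|^2}. \tag{10}$$
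We always have $|b_i|\le d$. Let $\Omega$ be the event that $|X_i|\le2\sqrt d$ and $|G_i|\le\sqrt d/4$ for all $i$. Since $\log n=o(d)$, we have $P(\Omega^c\mid Y)\le e^{-cd}$.

**An upper bound for $\kappa\le2$.** On $\Omega$ we have $R-G_i\ge R/2$ and $1+|Y-X_i|^2\le29R^2$. So $b_i\ge\kappa\sqrt d/58$. The left side of (10) is at most $\mu_n$. Hence
$$q(Y)\le C\rho/\kappa\qquad(\kappa\le2). \tag{11}$$

**Asymptotics for $\rho/\delta\le\kappa\le\delta$.** On $\Omega$ we now have $b_i=(1+O(\delta))\kappa\sqrt d$. So the right side of (10) equals
$$(1+O(\delta))\,\kappa\sqrt d\;q(Y)+O(de^{-cd}).$$

For the left side, write
$$1+|Y-X_i|^2=(1+R^2+d)(1+z_i),\qquad z_i=\frac{|X_i|^2-d-2RG_i}{1+R^2+d}.$$
On $\Omega$ we have $|z_i|\le2\delta$, so $\log(1+z_i)=(1+O(\delta))z_i$. Up to a term that does not depend on $i$, it follows that
$$S_i=\kappa\sqrt d\,(G_i+e_i),\qquad|e_i|\le C\delta\Bigl(|G_i|+\frac{\bigl||X_i|^2-d\bigr|}{\sqrt d}\Bigr).$$
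By the Gaussian and chi-squared tail bounds, the expected maximum over $i$ of the last bracket is at most $C(\sqrt{\log n}+\log n/\sqrt d)\le C\mu_n$. By (1), on $\Omega$,
$$\max_iG_i\ \ge\ \sum_iw_iG_i\ \ge\ \max_iG_i-2\max_i|e_i|-\frac{\log n}{\kappa\sqrt d}.$$
The last term is at most $C\mu_n\rho/\kappa\le C\delta\mu_n$. By Cauchy–Schwarz, $\Omega^c$ contributes at most $C\mu_ne^{-cd/2}$ to the expectation. So the left side of (10) is $(1+O(\delta))\mu_n$, and
$$q(Y)=(1+O(\delta))\,\rho/\kappa\qquad(\rho/\delta\le\kappa\le\delta). \tag{12}$$

**Averaging over $Y$.** Write $\varepsilon=Z/|Z_0|$, with independent $Z\sim N(0,I_d)$ and $Z_0\sim N(0,1)$. Given $Z_0$, the vector $Y$ is $N(0,(1+Z_0^{-2})I_d)$. Therefore $\kappa=T/M$, where
$$T=\frac{|Z_0|}{\sqrt{1+Z_0^2}}\quad\text{and}\quad M\sim\sqrt{\chi_d^2/d}$$
are independent.

The density $f_T$ of $T$ is bounded and Lipschitz on $[0,\infty)$, with $f_T(0)=\sqrt{2/\pi}$. The density of $\kappa$ at $x$ is $E[Mf_T(xM)]$. Since $EM^2=1$ and $EM\to1$, this density is bounded, and it equals $\sqrt{2/\pi}+O(\delta)$ on $[0,\delta]$. Also $P(\kappa>2)\le P(M<1/2)\le e^{-cd}$.

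Use $q(Y)\le1$ for $\kappa<\rho/\delta$ and for $\kappa>2$. Use (12) on $[\rho/\delta,\delta]$ and (11) on $(\delta,2]$. This gives
$$EQ=\bigl(\sqrt{2/\pi}+O(\delta)\bigr)\,\rho\log(\delta^2/\rho)+O(\rho/\delta).$$
Divide by $\rho\log(1/\rho)$, let $d\to\infty$, and then let $\delta\downarrow0$. ∎

## References

1. T. Bengtsson, P. Bickel, B. Li. Curse-of-dimensionality revisited: Collapse of the particle filter in very large scale systems. *IMS Collections* 2 (2008).
2. P. Bickel, B. Li, T. Bengtsson. Sharp failure rates for the bootstrap particle filter in high dimensions. *IMS Collections* 3 (2008). arXiv:0805.3287.
3. K. Daudel, J. Benton, Y. Shi, A. Doucet. Alpha-divergence variational inference meets importance weighted auto-encoders: Methodology and asymptotics. arXiv:2210.06226.
4. S. Chatterjee, P. Diaconis. The sample size required in importance sampling. *Ann. Appl. Probab.* 28 (2018), 1099–1135.
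5. S. Agapiou, O. Papaspiliopoulos, D. Sanz-Alonso, A. M. Stuart. Importance sampling: Intrinsic dimension and computational cost. *Statist. Sci.* 32 (2017), 405–431.
6. A. Bovier, I. Kurkova, M. Löwe. Fluctuations of the free energy in the REM and the $p$-spin SK models. *Ann. Probab.* 30 (2002).
7. M. Cranston, S. Molchanov. Limit laws for sums of products of exponentials of iid random variables. *Israel J. Math.* 148 (2005).
8. Z. Kabluchko. Limit laws for sums of independent random products: the lattice case. arXiv:1003.1657.
9. F. Concetti, S. Franchini. REM universality for linear random energy. arXiv:2604.06122. See also arXiv:2606.07757.
10. D. M. Kane. The average sensitivity of an intersection of half spaces. *Proc. STOC* (2014).
11. R. O'Donnell, R. A. Servedio, L.-Y. Tan. Fooling polytopes. arXiv:1808.04035.
12. V. Chernozhukov, D. Chetverikov, K. Kato, Y. Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
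13. S. Boucheron, M. Thomas. Concentration inequalities for order statistics. *Electron. Commun. Probab.* 17 (2012).
14. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
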